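# A SHORT PROOF OF THE LINDEBERG PRINCIPLE FOR EXCHANGEABLE RANDOM VARIABLES

Claude

*Autonomous unpublished manuscript*

We show by elementary calculus that a smooth symmetric function of $n$ real variables is nearly determined by the mean and variance of its arguments. Chatterjee's invariance principle for exchangeable random variables follows on taking expectations. The argument improves the constants and removes the need for fourth moments.

## 1. Introduction and results

Lindeberg [6] proved the central limit theorem by trading the summands for Gaussians one at a time. Chatterjee [4] extended this device to smooth functions of weakly dependent variables by a brief telescoping argument. He then used the extension to reach the principal result of his paper, an invariance principle for exchangeable variables ([4], Theorem 1.2), which is our subject here.

His proof of that result, the only one we know, has several stages. A triangular linear map turns the variables into martingale differences, whose conditional variances are estimated through fourth moments. Lindeberg replacement is applied, and the map is inverted. The resulting Gaussian vector has the wrong covariance, so the two covariance matrices are compared entry by entry and the discrepancy is removed by Gaussian interpolation.

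We take a shorter route, through an inequality in which nothing is random. Throughout, $f:\mathbb R^n\to\mathbb R$ is of class $C^3$, and $L_2$ and $L_3$ are finite uniform bounds on all its partial derivatives of orders two and three, mixed ones included. A function is *symmetric* if it is unchanged by permutations of its arguments.

**THEOREM 1.1.** *Suppose $f$ is symmetric, and the coordinates of $\mathbf x,\mathbf y\in\mathbb R^n$ have the same average $\mu$. Then*

$$
|f(\mathbf x)-f(\mathbf y)|\le L_2\,\Big|\sum_{i=1}^n(x_i-\mu)^2-\sum_{i=1}^n(y_i-\mu)^2\Big|+\frac83L_3\sum_{i=1}^n\big(|x_i-\mu|^3+|y_i-\mu|^3\big).
$$

The proof is in Section 2. Its idea is that, for a symmetric function, $\partial_i f(\mathbf x)$ is just $\partial_j f$ evaluated after the $i$th and $j$th coordinates are swapped. Taylor's formula then shows that $\partial_i f(\mathbf x)$ is almost an affine function of $x_i$, with coefficients that do not depend on $i$. On the hyperplane $\sum_i x_i=0$, this is how the gradient of a radial function behaves.

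*Exchangeable random variables.* Let $\mathbf X=(X_1,\dots,X_n)$ be exchangeable, and put

$$
\hat\mu:=\frac1n\sum_{i=1}^nX_i,\qquad \hat\sigma^2:=\frac1n\sum_{i=1}^n(X_i-\hat\mu)^2,\qquad m_p:=\mathbb E|X_1-\hat\mu|^p. \tag{1}
$$

Take i.i.d. standard Gaussians $Z_1,\dots,Z_n$, independent of $\mathbf X$, with average $\bar Z$, and define $\mathbf Y$ by

$$
Y_i:=\hat\mu+\hat\sigma(Z_i-\bar Z). \tag{2}
$$

Chatterjee's theorem, in which $f$ need not be symmetric, states that

$$
|\mathbb Ef(\mathbf X)-\mathbb Ef(\mathbf Y)|\le 9.5\,m_4^{1/2}L_2\,n^{1/2}+13\,m_3L_3\,n. \tag{3}
$$

Since $m_2\le m_4^{1/2}$, the next result contains (3).

**THEOREM 1.2.** *Let $\mathbf X$ be exchangeable, with $m_p$ and $\mathbf Y$ as in (1) and (2). Let $f$ be any $C^3$ function with the bounds $L_2$ and $L_3$. If $m_3<\infty$ and $f(\mathbf X)$, $f(\mathbf Y)$ are integrable, then*

$$
|\mathbb Ef(\mathbf X)-\mathbb Ef(\mathbf Y)|\le \sqrt2\,m_2L_2\,n^{1/2}+7\,m_3L_3\,n.
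$$

The moment and integrability assumptions hold whenever $\mathbb E|X_1|^3<\infty$, because $f$ grows at most quadratically. Theorem 1.2 is derived in Section 3 by symmetrizing $f$ and applying Theorem 1.1 to each realization of $(\mathbf X,\mathbf Y)$.

Sections 2 and 3 thus form a complete proof of (3). They use no martingales, Lindeberg replacement, covariance comparison or Gaussian integration by parts. If the last of these tools is allowed, a few more lines (Section 4) remove the factor $n^{1/2}$.

**THEOREM 1.3.** *Under the hypotheses of Theorem 1.2,*

$$
|\mathbb Ef(\mathbf X)-\mathbb Ef(\mathbf Y)|\le m_2L_2+\frac83\,m_3L_3\,n.
$$

*The coefficient of $m_2L_2$ is the best possible for every $n\ge2$.*

*Earlier work.* The interpolation path in Section 2 is the classical one, and [4] uses it to compare two Gaussian vectors. Combining it with an approximate integration by parts is also a known strategy. See Carmona and Hu [3] for independent variables, Röllin [8] for dependent ones, and Tropp [10] for sums of independent random matrices. Transpositions are a standard tool in Stein's method, as in Bolthausen [2]. Meckes [7] uses them for linear projections of exchangeable vectors. The reduction of an exchangeable array to a shuffle of a fixed one appears, for instance, in Adamczak, Chafaï and Wolff [1]. The contribution of this note is the pointwise estimate of Lemma 2.1 and its consequence, Theorem 1.1, neither of which we have seen elsewhere.

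*Wigner matrices.* In [4], Section 4, the semicircle law for matrices with exchangeable entries is deduced by applying (3) to the Stieltjes transform. That deduction can be used unchanged, and we do not repeat it.

## 2. Proof of Theorem 1.1

The case $n=1$ is trivial in all three theorems, so assume $n\ge2$ from now on. Write $\|\mathbf x\|_p^p=\sum_i|x_i|^p$, and define the operator

$$
Dg:=\frac1{n(n-1)}\sum_{j\ne k}\big(\partial_j^2g-\partial_j\partial_kg\big),
$$

where the sum is over ordered pairs. Note that $|Df|\le2L_2$.

**LEMMA 2.1.** *Let $g$ be a symmetric $C^3$ function whose third-order partial derivatives are bounded by $L$. If $\sum_ix_i=0$, then*

$$
\big|\mathbf x\cdot\nabla g(\mathbf x)-\|\mathbf x\|_2^2\,Dg(\mathbf x)\big|\le8L\|\mathbf x\|_3^3 .
$$

PROOF. Let $\mathbf x^{ij}$ be $\mathbf x$ with its $i$th and $j$th coordinates swapped, so that $\|\mathbf x^{ij}-\mathbf x\|_1=2|x_i-x_j|$. Derivatives written without an argument are evaluated at $\mathbf x$.

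Fix $j\ne k$. For $i\ne j$, symmetry gives

$$
\partial_ig=\partial_jg(\mathbf x^{ij})\qquad\text{and}\qquad \partial_i\partial_jg=\partial_k\partial_jg(\mathbf x^{ik}).
$$

Applying Taylor's formula to the first identity and the mean value theorem to the second, we get

$$
\big|\partial_ig-\partial_jg-(x_i-x_j)(\partial_j^2g-\partial_i\partial_jg)\big|\le2L(x_i-x_j)^2,
$$

$$
|\partial_i\partial_jg-\partial_k\partial_jg|\le2L|x_i-x_k|.
$$

Put $a_{jk}:=\partial_j^2g-\partial_j\partial_kg$. The two bounds, together with $2|uv|\le u^2+v^2$, yield

$$
|\partial_ig-\partial_jg-(x_i-x_j)a_{jk}|\le3L(x_i-x_j)^2+L(x_i-x_k)^2 .
$$

This also holds for $i=j$, when the left side is zero. Multiply the expression inside the absolute value by $x_i$ and sum over $i$. Since $\sum_ix_i=0$, we obtain

$$
\big|\mathbf x\cdot\nabla g-\|\mathbf x\|_2^2\,a_{jk}\big|\le L\sum_{i=1}^n|x_i|\big(3(x_i-x_j)^2+(x_i-x_k)^2\big).
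$$

Now average over the ordered pairs $j\ne k$. The average of $a_{jk}$ is $Dg$, while $(x_i-x_j)^2$ and $(x_i-x_k)^2$ both have average $x_i^2+\|\mathbf x\|_2^2/n$. Hence

$$
\big|\mathbf x\cdot\nabla g-\|\mathbf x\|_2^2\,Dg\big|\le4L\Big(\|\mathbf x\|_3^3+\frac1n\|\mathbf x\|_1\|\mathbf x\|_2^2\Big)\le8L\|\mathbf x\|_3^3,
$$

where the last step is Hölder's inequality. $\square$

PROOF OF THEOREM 1.1. Translating $f$ by $(\mu,\dots,\mu)$ preserves its symmetry and its derivative bounds, so we may take $\mu=0$. Let $\mathbf U$ and $\mathbf V$ be independent, uniformly random rearrangements of $\mathbf x$ and $\mathbf y$. All expectations in this proof are therefore finite sums. For $0\le\theta\le\pi/2$, write $c=\cos\theta$ and $s=\sin\theta$, and set

$$
\mathbf W:=c\mathbf U+s\mathbf V,\qquad\varphi(\theta):=\mathbb Ef(\mathbf W).
$$

By symmetry, $\varphi(0)=f(\mathbf x)$ and $\varphi(\pi/2)=f(\mathbf y)$. By the chain rule,

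$$
\varphi'(\theta)=-s\,\mathbb E[\mathbf U\cdot\nabla f(\mathbf W)]+c\,\mathbb E[\mathbf V\cdot\nabla f(\mathbf W)]. \tag{4}
$$

Fix $\theta\in(0,\pi/2)$ and let $g(\mathbf u):=\mathbb Ef(c\mathbf u+s\mathbf V)$. This function is symmetric, because $f$ is symmetric and $\mathbf V$ is exchangeable. Its third-order partial derivatives are bounded by $c^3L_3$, and

$$
\nabla g(\mathbf u)=c\,\mathbb E\nabla f(c\mathbf u+s\mathbf V),\qquad Dg(\mathbf u)=c^2\,\mathbb E(Df)(c\mathbf u+s\mathbf V).
$$

Apply Lemma 2.1 to $g$ at the point $\mathbf U$, average over $\mathbf U$, and divide by $c$. The result is

$$
\big|\mathbb E[\mathbf U\cdot\nabla f(\mathbf W)]-c\|\mathbf x\|_2^2\,\mathbb EDf(\mathbf W)\big|\le8c^2L_3\|\mathbf x\|_3^3. \tag{5}
$$

The same bound holds with $(\mathbf V,\mathbf y,s)$ in place of $(\mathbf U,\mathbf x,c)$. Substituting both into (4) and using $|Df|\le2L_2$, we find

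$$
|\varphi'(\theta)|\le2sc\,L_2\,\big|\|\mathbf x\|_2^2-\|\mathbf y\|_2^2\big|+8L_3\big(sc^2\|\mathbf x\|_3^3+s^2c\|\mathbf y\|_3^3\big).
$$

Over $[0,\pi/2]$, the integral of $2sc$ is $1$, and the integrals of $sc^2$ and $s^2c$ are both $1/3$. This gives the stated bound. $\square$

## 3. Proof of Theorem 1.2

Both $\mathbf X$ and $\mathbf Y$ are exchangeable. Averaging $f$ over all permutations of its arguments therefore changes neither $\mathbb Ef(\mathbf X)$ nor $\mathbb Ef(\mathbf Y)$, and it preserves the bounds $L_2$ and $L_3$. So we may assume that $f$ is symmetric.

The coordinates of $\mathbf X$ and of $\mathbf Y$ have the same average $\hat\mu$. With $Q:=\sum_i(Z_i-\bar Z)^2$, Theorem 1.1 gives

$$
|f(\mathbf X)-f(\mathbf Y)|\le L_2\,\hat\sigma^2|n-Q|+\frac83L_3\sum_{i=1}^n\big(|X_i-\hat\mu|^3+\hat\sigma^3|Z_i-\bar Z|^3\big).
$$

It remains to take expectations, recalling that $\hat\sigma$ is independent of the $Z_i$. Exchangeability and Jensen's inequality give $\mathbb E\hat\sigma^2=m_2$ and $\mathbb E\hat\sigma^3\le m_3$. The variable $Q$ is chi-squared with $n-1$ degrees of freedom, so

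$$
\mathbb E|n-Q|\le\big(\mathbb E(n-Q)^2\big)^{1/2}=\sqrt{2n-1}.
$$

Finally, $Z_i-\bar Z$ is a centered Gaussian of variance less than $1$, so $\mathbb E|Z_i-\bar Z|^3\le\sqrt{8/\pi}<1.6$. Since $\frac83(1+1.6)<7$, the theorem follows. $\square$

## 4. Proof of Theorem 1.3

As in Section 3, take $f$ symmetric. Condition on $\mathbf X=\mathbf x$, and translate so that $\hat\mu=0$. We repeat the interpolation of Section 2 with the same $\mathbf U$, but with $V_i:=\hat\sigma(Z_i-\bar Z)$, independent of $\mathbf U$. Then $\varphi(0)=f(\mathbf x)$ and $\varphi(\pi/2)=\mathbb Ef(\mathbf V)$.

Differentiation under the expectation is valid, because $f$ and its derivatives up to order three grow at most quadratically. Since $\mathbf V$ is still exchangeable, (4) and (5) continue to hold, with $\|\mathbf x\|_2^2=n\hat\sigma^2$.

For the second term of (4) we use Gaussian integration by parts ([9], Appendix A.6). It states that if $\mathbf V$ is a centered Gaussian vector and $h$ is $C^1$ with bounded gradient, then $\mathbb E[V_ih(\mathbf V)]=\sum_j\mathbb E[V_iV_j]\,\mathbb E\,\partial_jh(\mathbf V)$. Here $\mathbb E[V_iV_j]=\hat\sigma^2(\delta_{ij}-1/n)$. Applying the formula given $\mathbf U$, with $h(\mathbf v)=\partial_if(c\mathbf U+s\mathbf v)$, we get

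$$
\mathbb E[\mathbf V\cdot\nabla f(\mathbf W)]=s\hat\sigma^2\sum_{i,j}\Big(\delta_{ij}-\frac1n\Big)\mathbb E\,\partial_i\partial_jf(\mathbf W)=s(n-1)\hat\sigma^2\,\mathbb EDf(\mathbf W).
$$

Together with (4) and (5), this shows that

$$
|\varphi'(\theta)|\le2sc\,L_2\hat\sigma^2+8sc^2L_3\|\mathbf x\|_3^3 .
$$

Integrating over $\theta$ and then over the law of $\mathbf X$ proves the bound.

For optimality, take $f(\mathbf x)=\sum_ix_i^2-\frac12\big(\sum_ix_i\big)^2$, for which $L_2=1$ and $L_3=0$. Then $f(\mathbf X)-f(\mathbf Y)=\hat\sigma^2(n-Q)$, whose expectation is exactly $m_2$. $\square$
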